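\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\df}{\bf}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Card}{Card}

\title{Division of definable sets into $p$-adic simplexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Darni\`ere's Monotopic Division cuts a $p$-adic polytope into simplexes with prescribed faces and shapes. We extend it, up to definable homeomorphism, to all bounded, locally closed, pure dimensional sets definable in a $P$-minimal field with Skolem functions. One simplex for each prescribed face and a single extra simplex suffice. We also obtain the triangulation of $p$-adic subanalytic sets and functions, a complete classification of definable sets up to definable homeomorphism, and a $p$-adic Hardt theorem. Conversely, a $P$-minimal field in which the division is possible has definable Skolem functions.
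\end{abstract}

\section{Introduction}

Let $(K,v)$ be a $p$-adically closed field and $R$ its valuation ring. We assume that $K$ carries a $P$-minimal structure with definable Skolem functions, that is, a $p$-optimal structure in the terminology of \cite{DH17}. The semi-algebraic sets form such a structure, and so do the subanalytic sets when $K$ is a finite extension of $\QQ_p$ \cite{DD88,DHM99}. This section describes the results. Exact definitions are in Section~\ref{se:not} and at the start of Section~\ref{se:div}.

In \cite{Dar17} Darni\`ere defined $p$-adic polytopes by triangular systems of linear conditions on the valuations of the coordinates. Those whose faces form a chain, the monotopes, play the part of simplexes. His main theorem, the Monotopic Division, starts from a polytope $S$, a complex $\cT$ of monotopes covering $\partial S$, and a function $\varepsilon$ on $\partial S$. It partitions $S$ into monotopes so that each $T\in\cT$ is the facet of exactly one of them, whose thickness over $T$ is at most $|\varepsilon|$.

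With this tool he triangulated semi-algebraic sets and functions \cite{Dar19}, which is the strongest result in this direction known to us. The introduction of \cite{Dar19} poses three problems: to triangulate subanalytic and $p$-optimal sets, to classify semi-algebraic sets up to semi-algebraic homeomorphism, and to find triangulations which are stratifications. It also leaves open the analogue of Hardt's triviality theorem. We prove the following.

\begin{description}
\item[(Div)] Let $S$ be any bounded, locally closed definable set of pure dimension $d\geq1$. Every triangulation of $\partial S$ by a complex $\cT$ extends to $\ov S$, with prescribed thickness $|\varepsilon|$, by adding exactly $\Card\cT+1$ monotopes. The extended complex is explicit and depends only on $\cT$ and $d$ (Theorem~\ref{th:div}).
\item[(Tri)] Every stratification of a closed and bounded definable set is refined by a triangulation with one simplex for each chain of strata, as in a barycentric subdivision (Theorem~\ref{th:bary}). The triangulation theorem of \cite{Dar19}, including its statement on functions, holds in every $p$-optimal field (Theorem~\ref{th:fun}).
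\item[(Cla)] Definable sets are classified up to definable homeomorphism by a finite diagram (Theorem~\ref{th:class}). For instance, every closed and bounded set of pure dimension $d\geq1$ is definably homeomorphic to $R^d$. Hardt's theorem holds (Corollary~\ref{co:hardt}).
\item[(Sko)] A $P$-minimal field satisfies (Div) if and only if it has definable Skolem functions (Theorem~\ref{th:skolem}).
\end{description}

The pieces in (Div) are images of monotopes under a homeomorphism. This cannot be avoided for general sets, since a parabola contains no infinite polytope. When $S$ is itself a polytope, the theorem of \cite{Dar17} keeps the advantage of needing no homeomorphism. We make no claim of differentiability or Lipschitz continuity.

\paragraph{Extending homeomorphisms.}
The proof of (Div) does not go through complexes of cells. It rests on Theorem~\ref{th:ext}: a bounded, locally closed set of pure dimension is determined by its dimension and its frontier. Near a generic part of the frontier such a set is a product. We cut out a thin tube there, and what remains has a frontier of smaller dimension.

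This theorem is a definable analogue of the Knaster--Reichbach extension theorem for the Cantor set \cite{KR53}, and our diagrams are reminiscent of those of Pierce \cite{Pie72}. The closest earlier classifications are those of Cluckers \cite{Clu01}, up to semi-algebraic bijections which need not be continuous, and of Darni\`ere \cite[Theorem~10.5]{Dar18}, over countable fields and up to homeomorphisms which need not be definable. The use of power maps in Lemma~\ref{le:line} comes from \cite{CH01,Clu01}. Lemma~\ref{le:generic} adapts familiar o-minimal statements \cite[Chapter~6]{vdD98}. Deriving Hardt's theorem by model-theoretic compactness was suggested in \cite{Dar19}.

\medskip
Section~\ref{se:tubes} contains the preparatory lemmas and Section~\ref{se:ext} the extension theorem. The division and its consequences are in Section~\ref{se:div}. Functions are treated in Section~\ref{se:fun}, and the converse in Section~\ref{se:skolem}.

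\section{Notation, definitions}\label{se:not}

We put $\cZ=v(K^\times)$ and $\Gamma=\cZ\cup\{+\infty\}$, and fix a uniformiser $\pi$. The valuation is also written multiplicatively as $|\cdot|$, and a {\df radius} is an element of $|K^\times|$. For $x\in K^m$ let $\|x\|=\max|x_i|$, $w(x)=\min v(x_i)$ and $B(x,\rho)=\{y:\|y-x\|\leq\rho\}$. We let $\dist(x,Y)$ be the minimum of $1$ and of the $\|x-y\|$ for $y\in\ov Y$. It is non-zero and locally constant outside $\ov Y$.

\emph{All sets, maps and families are definable with parameters, and all partitions are finite.} In particular homeomorphisms are definable, and we write $A\simeq B$ if there is one from $A$ to $B$. We call a set {\df compact} if it is closed and bounded, and {\df locally compact} if it is open in its closure. The {\df frontier} $\partial A$ is the closure of $\ov A\setminus A$. A set is {\df pure} of dimension $d$ if it is non-empty and all its non-empty open subsets have dimension $d$. The closure of a pure set is pure. Every set is homeomorphic to a bounded one, since $K$ embeds in $R^2$ by $x\mapsto(x,0)$ on $R$ and $x\mapsto(1/x,1)$ elsewhere.

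Let $\ac_M:K^\times\to(R/\pi^MR)^\times$ be the semi-algebraic angular component with $\ac_M(\pi)=1$ \cite{CL12}, and put $\ac_M(0)=0$. For integers $N,M\geq1$ let
\[
E_{N,M}=\{x\in R\setminus\{0\}: v(x)\in N\cZ,\ \ac_M(x)=1\},\qquad E=E_{1,1}.
\]

We use the following known results. Only the last one requires Skolem functions.

\begin{description}
\item[(Dim)] \cite{HM97,CDL17} Dimension is invariant under bijections, and the dimension of a finite union is the maximum of the dimensions. Sets of dimension $0$ are finite, and a subset of $K^m$ has dimension $m$ exactly when it has interior points. For $A\neq\emptyset$ we have $\dim\partial A<\dim A$. In a family $(Z_t)$ the set $T_k$ of those $t$ with $\dim Z_t=k$ is definable, and the part of the family above it has dimension $k+\dim T_k$.
\item[(Cell)] \cite{CDL17} A {\df t-cell} is a set which some coordinate projection maps homeomorphically onto a non-empty open set. The domain of any map to $K^n$ or $\Gamma^n$ has a partition into t-cells on which the map is continuous.
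\item[(Pres)] \cite{Clu03} Subsets of $\cZ^n$ are Presburger definable, and their inverse images under $v$ are semi-algebraic. Maps $\cZ^n\to\cZ$ are piecewise affine. A non-empty subset of $\cZ$ which is bounded above has a maximum.
\item[(Comp)] \cite[Theorem~A]{CD22} A nested family of non-empty compact subsets of $K$, indexed by radii, has a common point.
\item[(Line)] \cite[Theorem~D]{CD22} Let $V\subseteq K$ be bounded and $\gamma:V\to\Gamma^n$. Then $V$ has a partition into points and {\df cells} of the form $c+\lambda E_{N,M}$ or $c+\lambda(E_{N,M}\setminus bE_{N,M})$, with $\lambda\neq0$ and $b\in E_{N,M}$, such that on each cell $\gamma(t)$ depends only on $v(t-c)$.
\end{description}

Property (Comp) passes to $K^m$. Indeed, given such a family $(C_\delta)$, shrinking with $\delta$, choose $a_1$ in the closure of the first projection of every $C_\delta$. Replace $C_\delta$ by $\{x\in C_\delta:|x_1-a_1|\leq\delta\}$ and repeat with the other coordinates. The resulting point $a$ is within $\delta$ of each $C_\delta$, so it lies in all of them. The usual arguments with nested closed sets then give:
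\begin{description}
\item[(C1)] Projection along a compact factor is a closed map. A continuous map $f$ on a compact set has compact image, and it induces a homeomorphism $f^{-1}(B)\to B$ whenever it induces a bijection.
\item[(C2)] On a compact set, continuous maps are uniformly continuous, and $\cZ$-valued maps which are locally bounded above are bounded above.
\item[(C3)] If $L$ is compact and $f$ is locally constant on $T\times L$, then $t\mapsto f(t,\cdot)$ is locally constant.
\item[(C4)] If $X$, $X'$ are compact, $y\in X$ and $y'\in X'$, then every homeomorphism $X\setminus\{y\}\to X'\setminus\{y'\}$ extends to a homeomorphism $X\to X'$.
\end{description}

\begin{remark}\label{re:stars}
The cells in (Line) are open. Those of the first kind have frontier $\{c\}$ and those of the second kind are compact. We note two consequences.

(a) If $V$ is compact, the centre of each cell of the first kind is one of the points of the partition. Call {\df star} the union of such a point and of the cells of the first kind centred at it. Then $V$ is a disjoint union of stars and compact cells, all clopen in $V$.

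(b) For all small $\rho$, the set $\{t\in V:0<|t|\leq\rho\}$ is a finite disjoint union of sets $\lambda E_{N,M}$, on each of which $\gamma$ depends only on $v(t)$. Indeed a cell adherent to $0$ either is of the first kind with centre $0$, or contains a ball around $0$ on which $\gamma$ is constant.
\end{remark}

A {\df stratification} of a closed set is a partition into pure sets, the strata, such that the finite strata are points and $\ov S\setminus S$ is a union of strata for each stratum $S$. We write $S'<S$ if $S'\subseteq\ov S\setminus S$, which implies $\dim S'<\dim S$. Hence strata are locally compact, and those of maximal dimension are open.

\begin{lemma}\label{le:strat}
Let $X$ be closed, with finitely many given subsets and maps. There is a stratification of $X$ by t-cells such that the subsets are unions of strata, the maps to $K^n$ are continuous on the strata, and the maps to $\Gamma^n$ are locally constant on them.
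\end{lemma}

\begin{proof}
Use induction on $d=\dim X$. By (Cell), partition $X$ into t-cells suited to the data, separating the points where a $\Gamma$-valued coordinate is infinite. Let $Y$ be the union of the closures of the t-cells of dimension $<d$ and the frontiers of the others. It is closed of dimension $<d$. Take as strata the sets $P\setminus Y$, for $P$ a t-cell of dimension $d$, together with a stratification of $Y$ suited to the data and to the frontiers of these sets.
\end{proof}

\section{Fibres and tubes}\label{se:tubes}

A property holds for {\df almost all} $t\in T$ if it fails on a set of dimension $<\dim T$. It then holds on an open subset of $T$ containing almost all points. We {\df shrink} $T$ by passing to such a subset.

\begin{lemma}\label{le:generic}
Let $Z\subseteq T\times K^m$ and $e=\dim T$. For almost all $t\in T$:
\begin{enumerate}
\item if $(t,x)\in\ov Z$, then $x\in\ov{Z_t}$;
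\item if $Z$ is pure of dimension $d$, then $Z_t$ is empty or pure of dimension $d-e$;
\item if a given map $g:Z\to K^n$ is continuous on each fibre, then it is continuous at each point of $\{t\}\times Z_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that one assertion fails on a set of dimension $e$. On this set choose definably a point $x(t)$ where it fails, and a ball $B_t$ around $x(t)$ as follows. In case 1, $B_t$ misses $Z_t$. In case 2, $x(t)\in Z_t$ and $k_t=\dim(Z_t\cap B_t)\neq d-e$. In case 3, first choose a ball $B'_t$ around $g(t,x(t))$ which contains the image of no neighbourhood of $(t,x(t))$, and then choose $B_t$ so that $g(\{t\}\times(Z_t\cap B_t))\subseteq B'_t$.

By Lemma~\ref{le:strat} applied to $\ov T$, the data $B_t$, $k_t$, $B'_t$ are constant on some set $W$ of dimension $e$ which is open in $T$. For $t\in W$, the neighbourhood $W\times B_t$ of $(t,x(t))$ respectively misses $Z$, meets it in dimension $e+k_t\neq d$, or meets it in a set mapped into $B'_t$. Each is a contradiction.
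\end{proof}

Elementary extensions of $K$ are again $P$-minimal with definable Skolem functions. This allows us to apply our results to fibres uniformly.

\begin{lemma}\label{le:spread}
Let $f:X\to T$ be continuous, and fix a list of first-order conditions. Assume that for every point $t$ of $T$ in every elementary extension of $K$ there is a homeomorphism $g_t:Z_t\to f^{-1}(t)$ such that $(t,g_t)$ satisfies one of the conditions. Then finitely many conditions suffice, and the $g_t$ can be chosen in a definable family. After shrinking $T$, the map $(t,z)\mapsto g_t(z)$ is a homeomorphism from $\{(t,z):z\in Z_t\}$ onto $f^{-1}(T)$.
\end{lemma}

\begin{proof}
By model-theoretic compactness, finitely many conditions and finitely many formulas for $g_t$ suffice. Skolem functions select their parameters definably in $t$. Now apply Lemma~\ref{le:generic}(3) to $g_t$ and to $g_t^{-1}$.
\end{proof}

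Retractions are understood to be continuous. A map is {\df proper} if inverse images of compact sets are compact.

\begin{lemma}\label{le:retract}
Let $\emptyset\neq Y\subseteq X$ be compact. There are an open subset $\Omega$ of $X$, such that $S=\Omega\cap Y$ contains almost all points of $Y$, and a proper retraction $r:\Omega\to S$.
\end{lemma}

\begin{proof}
Let $S_j$ be the strata of maximal dimension in a stratification of $Y$ by t-cells, and $p_j$ the corresponding coordinate projections. Let $\Omega_j$ be the set of $x\in X$ for which some $s\in S_j$, necessarily unique, satisfies
\[
p_j(s)=p_j(x)\quad\text{and}\quad\|x-s\|<\dist(s,Y\setminus S_j),
\]
and put $r(x)=s$. The last bound is non-zero and locally constant on $S_j$. Hence $\Omega_j$ is open in $X$, and $r$ is continuous on it, with graph closed in $X\times S_j$. So $r:\Omega_j\to S_j$ is proper. Clearly $\Omega_j\cap Y=S_j$. If $x$ lay in two of the $\Omega_j$, with associated points $s,s'$, then both $\|x-s\|$ and $\|x-s'\|$ would be less than $\|s-s'\|$, which is impossible. Take $\Omega=\bigcup\Omega_j$.
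\end{proof}

Let $Y$ be compact, $S$ open in $Y$, and $Y_1=Y\setminus S$. A {\df tube} over $S$ is a set $P$ with $P\cap Y=S$, together with a proper retraction $r:P\to S$ such that $\|x-r(x)\|<\dist(r(x),Y_1)$ on $P$. The ultrametric inequality then gives
\begin{equation}\label{eq:tube}
\|x-y\|=\|r(x)-y\|\qquad(x\in P,\ y\in Y_1).
\end{equation}

\begin{lemma}\label{le:tube}
For such a tube, $\ov P=P\cup\ov S$, and $P\cup Y$ is compact. Let $h:Y\to Y'$ be a homeomorphism and $(P',r')$ a tube over $h(S)$. If $g:P\to P'$ is a homeomorphism which extends $h_{|S}$ and satisfies $r'g=hr$, then $g\cup h$ is a homeomorphism $P\cup Y\to P'\cup Y'$.
\end{lemma}

\begin{proof}
By (\ref{eq:tube}), for each radius $\delta$ the set $\{x\in P:\dist(x,Y_1)\geq\delta\}$ is the inverse image under $r$ of a compact set. So $\ov P\subseteq P\cup Y_1$. By (\ref{eq:tube}) again, a point of $Y_1$ is in $\ov P$ exactly when it is in $\ov S$. As $P$ is open in $P\cup Y$, continuity of $g\cup h$ need only be checked at $y\in Y_1$. If $x\in P$ tends to $y$ then so does $r(x)$, and $\|g(x)-h(y)\|=\|h(r(x))-h(y)\|$ tends to $0$. The inverse is treated in the same way.
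\end{proof}

\begin{lemma}\label{le:line}
Every non-empty finite disjoint union of sets $E_{N,M}$ is homeomorphic to $E$. Every non-empty compact open subset of $K$ is homeomorphic to $R$, and so is $R\sqcup R$.
\end{lemma}

\begin{proof}
Let $[N,M]$ be the homeomorphism class of $E_{N,M}$, and write disjoint unions additively. Let $\kappa$ be the cardinality of the residue field. Splitting into cosets gives
\begin{equation}\label{eq:cosets}
[N,M]=n\,[nN,M],\qquad[N,M]=\kappa\,[N,M+1].
\end{equation}
For $M>v(n)$, Hensel's lemma shows that $t\mapsto t^n$ is a homeomorphism from $E_{N,M}$ onto $E_{nN,M+v(n)}$ (see \cite[Corollary~1]{Clu01}). So for $M>v(6)$, the class $x=[N,M]$ satisfies $x=n\kappa^{v(n)}x$ for $n=2$ and $n=3$. If $p\neq2$ this gives $x=2x$. If $p=2$ it gives $x=3x$ and $x=kx$ for some even $k$, so again $x=2x$. By (\ref{eq:cosets}) all the classes are then equal, and the first assertion follows.

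In particular $R\setminus\{0\}\simeq E$. If $C$ is a compact cell then $C\sqcup E\simeq E$, because $E_{N,M}$ is the disjoint union of $E_{N,M}\setminus bE_{N,M}$ and $bE_{N,M}$. Taking $C=1+\pi R\simeq R$ and using (C4), we get $R\sqcup R\simeq R$.

Let $V\subseteq K$ be non-empty, compact and open. Partition it as in Remark~\ref{re:stars}(a), with at least one star. Each star contains a cell, since $V$ has no isolated point. Add all the compact cells to one of the stars. Each resulting piece, with its centre removed, is homeomorphic to $E$. By (C4) each piece is homeomorphic to $R$, hence so is $V$.
\end{proof}

\section{Extension of homeomorphisms}\label{se:ext}

\begin{theorem}[Extension]\label{th:ext}
Let $U$, $U'$ be bounded, locally compact and pure of dimension $d\geq1$. Every homeomorphism $h:\partial U\to\partial U'$ extends to a homeomorphism $\ov U\to\ov{U'}$. In particular, every compact set which is pure of dimension $d$ is homeomorphic to $R^d$.
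\end{theorem}

We argue by induction on $d$, for all $p$-optimal fields at once. So fix $d$ and assume the theorem in dimensions $1,\dots,d-1$. Its hypotheses are first-order conditions on the members of a family. The induction hypothesis can therefore be used in Lemma~\ref{le:spread}.

\begin{claim}\label{cl:cone}
Let $X$ be compact and pure of dimension $d$, and $y\in X$. For all small $\rho$ there is a homeomorphism $X\cap B(y,\rho)\to R^d$ sending $y$ to $0$.
\end{claim}

\begin{proof}
Assume $y=0$. For $x\neq0$ let $\tau(x)$ be the first coordinate of $x$ having absolute value $\|x\|$. The map $\tau$ is continuous on $X\setminus\{0\}$, with compact fibres and infinite image. By Lemma~\ref{le:generic}(2), all but finitely many of its non-empty fibres are pure of dimension $d-1$. Each of these is homeomorphic to $\{1,\dots,k\}\times R^{d-1}$ for some $k$, by induction if $d\geq2$ and trivially if $d=1$.

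By Lemma~\ref{le:spread}, for small $\rho$ the set $X^*=\{x\in X:0<\|x\|\leq\rho\}$ is homeomorphic to a finite disjoint union of sets $V_j\times R^{d-1}$. Here $V_j$ consists of those $a$ with $0<|a|\leq\rho$ for which $k\geq j$. Remark~\ref{re:stars}(b) and Lemma~\ref{le:line} give $X^*\simeq E\times R^{d-1}$ for small $\rho$. This applies also to $X=R^d$, and we conclude by (C4).
\end{proof}

\begin{claim}\label{cl:product}
Suppose that $Y=\partial U$ has dimension $e\geq0$. There are an open subset $S$ of $Y$ containing almost all its points, and a homeomorphism $g$ from $S\times R^{d-e}$ onto an open subset $\Omega$ of $\ov U$, such that $g(s,0)=s$ and $\Omega\cap Y=S$.
\end{claim}

\begin{proof}
If $e=0$, use Claim~\ref{cl:cone} at each point of $Y$. Otherwise take $r:\Omega\to S$ from Lemma~\ref{le:retract}, with $X=\ov U$. Apply Lemma~\ref{le:generic}(1),(2) to $Z=\{(r(x),x):x\in\Omega\cap U\}$, whose closure contains $(s,s)$ for every $s\in S$. After shrinking $S$, each set $r^{-1}(s)\setminus\{s\}$ is pure of dimension $d-e$, with frontier $\{s\}$. Since $1\leq d-e<d$, induction gives a homeomorphism $R^{d-e}\to r^{-1}(s)$ sending $0$ to $s$. Apply Lemma~\ref{le:spread}.
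\end{proof}

\begin{claim}\label{cl:germ}
There are non-empty compact open subsets $C$ of $U$ and $C'$ of $U'$ such that $h$ extends to a homeomorphism $\ov U\setminus C\to\ov{U'}\setminus C'$.
\end{claim}

\begin{proof}
Put $Y=\partial U$ and $Y'=\partial U'$, and use induction on $e=\dim Y$. If $Y$ is empty, take $C=U$ and $C'=U'$. Otherwise let $k=d-e\geq1$, and apply Claim~\ref{cl:product} to $U$ and to $U'$. After shrinking, we get one set $S\subseteq Y$ and open embeddings $g:S\times R^k\to\ov U$ and $g':S\times R^k\to\ov{U'}$. They satisfy $g(s,0)=s$ and $g'(s,0)=h(s)$, and send no other point to $Y$ or $Y'$.

Let $Y_1=Y\setminus S$. The conditions
\begin{equation}\label{eq:thin}
\|g(s,z)-s\|<\dist(s,Y_1),\qquad\|g'(s,z)-h(s)\|<\dist(h(s),h(Y_1))
\end{equation}
define a clopen neighbourhood of $S\times\{0\}$. Let $\rho(s)\leq1$ be the largest radius such that they hold whenever $\|z\|\leq\rho(s)$. By (C3), $\rho$ is locally constant. The images $P$, $P'$ of $\{(s,z):\|z\|<\rho(s)\}$ under $g$, $g'$ are therefore tubes over $S$, $h(S)$, open in $\ov U$, $\ov{U'}$. By Lemma~\ref{le:tube}, $h$ extends to a homeomorphism $P\cup Y\to P'\cup Y'$.

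The set $U_1=U\setminus P$ is open in $U$, because $\ov P=P\cup\ov S$. It contains every point $u=g(s,z)$ with $\|z\|=\rho(s)$, so it is pure of dimension $d$. We check that $\partial U_1=Y_1$. The set $U_1\cup Y_1=\ov U\setminus P$ is closed. Let $y\in Y_1$. If $y\notin\ov S$ then $y\in\ov U\setminus\ov P$, so $y\in\ov{U_1}$. If $y\in\ov S$ the same conclusion holds, since the points $u$ above satisfy $\|u-y\|=\|s-y\|$ by (\ref{eq:thin}). Likewise $U'_1=U'\setminus P'$ is pure of dimension $d$, with frontier $h(Y_1)$.

As $\dim Y_1<e$, we obtain $C\subseteq U_1$, $C'\subseteq U_1'$ and a homeomorphism $\ov{U_1}\setminus C\to\ov{U'_1}\setminus C'$ extending $h_{|Y_1}$. The compact sets $\ov{U_1}\setminus C$ and $P\cup Y$ cover $\ov U\setminus C$ and meet in $Y_1$. So the two homeomorphisms glue.
\end{proof}

\begin{claim}\label{cl:open}
Every non-empty compact open subset $C$ of $K^d$ is homeomorphic to $R^d$.
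\end{claim}

\begin{proof}
For $d=1$ this is Lemma~\ref{le:line}. Otherwise let $V\subseteq K$ be the first projection of $C$, which is compact and open. By induction and Lemma~\ref{le:spread} there is a family of homeomorphisms $g_a:R^{d-1}\to C_a$, for $a\in V$, which forms a homeomorphism outside finitely many fibres $C_{a_i}$. By (C3), $C_a$ is locally constant in $a$. On small disjoint balls around the $a_i$ we can thus replace $g_a$ by $g_{a_i}$. This gives $C\simeq V\times R^{d-1}\simeq R^d$.
\end{proof}

For a non-empty compact set $Y$ and an integer $n\geq\dim Y$, choose a stratification $\cS$ of $Y$ and put
\[
Y^{[n]}=\bigcup_{S\in\cS}\ov S\times R^{\,n-\dim S}\times\{0\}^{\dim S}\ \subseteq\ Y\times R^n.
\]
This set is compact, pure of dimension $n$, and contains $Y\times\{0\}$.

\begin{proof}[Proof of Theorem~\ref{th:ext}]
Let $X$ be compact and pure of dimension $d$. Stratify it by t-cells, and let $Y$ be the union of the strata of dimension $<d$. There is a homeomorphism from $Y$ onto some $Y'\subseteq R^d$. Indeed, either $Y$ is finite, or $d\geq2$ and $Y$ embeds in $Y^{[d-1]}$, which is homeomorphic to $R^{d-1}$ by induction.

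The sets $X\setminus Y$ and $R^d\setminus Y'$ have frontiers $Y$ and $Y'$. Claim~\ref{cl:germ} gives a compact open subset $C$ of $X\setminus Y$ such that $X\setminus C$ is homeomorphic to a compact open subset of $R^d$. The trace of $C$ on each $d$-dimensional stratum is also homeomorphic to a compact open subset of $K^d$. By Claim~\ref{cl:open}, $X$ is a finite disjoint union of clopen copies of $R^d$. So $X\simeq R^d$ by Lemma~\ref{le:line}.

In the general case it follows that the sets $C$, $C'$ of Claim~\ref{cl:germ} are homeomorphic. They are clopen in $\ov U$, $\ov{U'}$, so the extension of $h$ can be completed.
\end{proof}

To classify arbitrary sets we need a version without compactness. Let $\nc X=X\cap\ov{\ov X\setminus X}$. This is the set of points having no compact neighbourhood in $X$, so it is preserved by homeomorphisms.

\begin{theorem}\label{th:ext-nc}
Let $U$, $U'$ be locally compact, pure of dimension $d\geq1$, and open and dense in $X$, $X'$ respectively. Put $Y=X\setminus U$ and $Y'=X'\setminus U'$. A homeomorphism $h:Y\to Y'$ extends to a homeomorphism $X\to X'$ if and only if $h(\nc X)=\nc X'$ and the sets $X$, $X'$ are both compact or both non-compact.
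\end{theorem}

\begin{proof}
The conditions are clearly necessary. For the converse we may assume that $X$, $X'$ are bounded and, by Theorem~\ref{th:ext}, not compact. Put $W=\partial U$, $L=\ov X\setminus X$ and $Z=\nc X$. Then $W=Y\sqcup L$, $L\neq\emptyset$ and $Z=Y\cap\ov L$. Define $W'$, $L'$, $Z'$ in the same way.

Call a subset of $W\times W'$ \emph{compatible} if every point $(b,b')$ of its closure with $b\in Y$ or $b'\in Y'$ lies on the graph $H$ of $h$. The set $H$ is compatible, since $h$ and $h^{-1}$ are continuous.

\emph{Step 1: there is a map $f:W\setminus\ov Y\to L'$ with compatible graph.} We do not require $f$ to be continuous. If $Z$ is empty, a constant map will do. Otherwise write $L'$ as the union of the compact sets
\[
L'_\eta=\bigcup_S\{x\in S:\dist(x,\partial S)\geq\eta\},
\]
where $S$ runs over a partition of $L'$ into locally compact sets. These sets grow as the radius $\eta$ decreases. Since $\ov{Z'}\subseteq\ov{L'}$, property (Comp) shows that for each radius $\delta$ there is $\eta\leq1$ such that every ball of radius $\delta$ centred in $\ov{Z'}$ meets $L'_\eta$. Let $\eta(\delta)$ be the largest such $\eta$. It is a non-decreasing function of $\delta$.

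For $a\in W\setminus\ov Y$ choose a nearest point $z(a)\in Z$, put $\delta(a)=\|a-z(a)\|$, and choose
\[
f(a)\in L'_{\eta(\delta(a))}\cap B\big(h(z(a)),\delta(a)\big).
\]
Let $(a,f(a))$ tend to $(b,b')$. If $b\in Y$ then $b\in Z$, since $a\in L$. So $\delta(a)\to0$ and $z(a)\to b$, whence $b'=h(b)$. Now suppose $b'\in Y'$. Whenever $\delta(a)\geq\delta$, the point $f(a)$ lies in the compact set $L'_{\eta(\delta)}$, which misses $b'$. So again $\delta(a)\to0$. Then $h(z(a))\to b'$, whence $b=h^{-1}(b')$.

\emph{Step 2: a common model.} Construct $f':W'\setminus\ov{Y'}\to L$ symmetrically. Let $G\subseteq W\times W'$ be the closure of the union of $H$, the graph of $f$, and the transposed graph of $f'$. It is compact, compatible, of dimension $<d$, and projects onto both $W$ and $W'$. Let
\[
U''=G^{[d]}\setminus(G\times\{0\}),\qquad X''=U''\cup(H\times\{0\}).
\]
For $g=(b,b')\in G$ and $(g,z)\in G^{[d]}$, put $\chi(g,z)=(b,z,z\otimes g)$. This map is continuous and is injective on $U''$. It sends $G\times\{0\}$ onto a copy of $W$ disjoint from $\chi(U'')$. By (C1), $\chi(U'')$ is homeomorphic to $U''$, hence pure of dimension $d$, and its frontier is this copy of $W$. Theorem~\ref{th:ext} gives a homeomorphism from $\chi(G^{[d]})$ to $\ov X$ which is the identity on $W$.

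Consider the composite map $G^{[d]}\to\ov X$. By compatibility, the inverse image of $X$ is $X''$, and $X''\to X$ is bijective. By (C1) it is a homeomorphism, and it sends $((y,h(y)),0)$ to $y$. Symmetrically there is a homeomorphism $X''\to X'$ sending this point to $h(y)$. Together they give the required extension.
\end{proof}

\section{Definable division}\label{se:div}

Fix $M\geq1$ and let $D=E_{1,M}\cup\{0\}$, which is the set $D^MR$ of \cite{Dar17}. We recall the definitions of that paper. The support of $x\in D^q$ is $\{i:x_i\neq0\}$. A {\df polytope} is a non-empty set of points of $D^q$ with a fixed support, whose valuations $a_i=v(x_i)$ are subject to conditions
\[
\mu_i(a_1,\dots,a_{i-1})\leq a_i\leq\nu_i(a_1,\dots,a_{i-1}),\qquad a_i\equiv\rho_i\ [N_i].
\]
Here $\mu_i$, $\nu_i$ are non-negative affine maps, possibly $+\infty$, on the projection to the first $i-1$ coordinates, and they extend continuously to its closure. The {\df faces} of a polytope are the non-empty parts of its closure having a given support. It is a {\df monotope} if its faces form a chain, and its largest proper face is then its {\df facet}. A {\df simplex} is a monotope with all $N_i=1$. A {\df closed complex} is a finite family of disjoint monotopes which contains the faces of its members. As in \cite{Dar19}, the members may lie in several disjoint copies of spaces $D^q$.

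A monotope $T$ with support $J$ is pure of dimension $\Card J$. For $d>\dim T$ and $k=d-\dim T$, define the {\df cone}
\[
C_d(T)=\Big\{(x,z)\in T\times(D\setminus\{0\})^k: v(z_1)=\dots=v(z_k)\geq\sum_{i\in J}v(x_i)\Big\}.
\]
The sum tends to $+\infty$ on $\partial T$. Hence $C_d(T)$ is a monotope of dimension $d$, with frontier $\ov T\times\{0\}$ and facet $T\times\{0\}$, which we identify with $T$. It is a simplex if $T$ is one. We also put $C_d(\emptyset)=(1+\pi^MR)^d$, a compact simplex.

Let $\cT$ be a closed complex whose members have dimension $<d$. We let $\cT^d$ consist of $\cT$, the cones $C_d(T)$ for $T\in\cT$, and $C_d(\emptyset)$. Each cone uses its own block of new coordinates $z$, which vanish on all other members, and $C_d(\emptyset)$ lies in a new copy of $D^d$. Thus $\cT^d$ is a closed complex.

\begin{theorem}[Definable Division]\label{th:div}
Let $S\subseteq K^m$ be bounded, locally compact and pure of dimension $d\geq1$. Let $\cT$ be a closed complex and $\psi:\bigcup\cT\to\partial S$ a homeomorphism. Let $\varepsilon:\partial S\to K^\times$ be such that $v\circ\varepsilon$ is locally bounded above on each $\psi(T)$. Then $\psi$ extends to a homeomorphism $\varphi:\bigcup\cT^d\to\ov S$ such that, for every $T\in\cT$ and $(x,z)\in C_d(T)$,
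\begin{equation}\label{eq:shape}
w\big(\varphi(x,z)-\psi(x)\big)\geq v\big(\varepsilon(\psi(x))\big).
\end{equation}
\end{theorem}

\begin{proof}
The set $\bigcup\cT^d\setminus\bigcup\cT$ is pure of dimension $d$, with frontier $\bigcup\cT$. So Theorem~\ref{th:ext} extends $\psi$ to a homeomorphism $\varphi_0:\bigcup\cT^d\to\ov S$. We obtain (\ref{eq:shape}) by induction on $\Card\cT$. There is nothing to do if $\cT$ is empty. Otherwise let $T\in\cT$ be a face of no other member, and let $J$ be its support.

For $a\in v(T)$ the set $T_a=T\cap v^{-1}(a)$ is compact, so $v\circ\varepsilon\circ\psi$ is bounded above on it. As $\varphi_0$ is uniformly continuous, there is a least $f(a)\geq0$ such that $\varphi_0$ satisfies (\ref{eq:shape}) at all $(x,z)\in C_d(T)$ with $x\in T_a$ and $v(z_1)\geq f(a)$. By (Pres), $f$ is piecewise affine. Hence, as in \cite[Proposition~4.1]{Dar17}, there are an integer $\alpha\geq0$ and $b\in D\setminus\{0\}$ with $f(a)\leq v(b)+\alpha\sum_{i\in J}a_i$. The map
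\[
\sigma(x,z)=\Big(x,\ b\prod_{i\in J}x_i^\alpha\cdot z\Big)
\]
embeds $\ov{C_d(T)}$ into itself and fixes $\ov T$ pointwise. The map $\varphi_0\circ\sigma$ satisfies (\ref{eq:shape}) on $C_d(T)$.

The image $P=\sigma(C_d(T))$ is defined in $C_d(T)$ by the inequality $v(z_1)\geq v(b)+(\alpha+1)\sum_{i\in J}v(x_i)$. So it is clopen in $C_d(T)$, and the closure of $C_d(T)\setminus P$ misses $T$. The closures of the other cones also miss $T$, by the choice of $T$. The set $S_1=S\setminus\varphi_0(P)$ contains the images of these other cones and of $C_d(\emptyset)$. It is therefore locally compact and pure of dimension $d$, with frontier $\partial S\setminus\psi(T)$. Apply the induction hypothesis to $S_1$ and $\cT\setminus\{T\}$, and glue the resulting homeomorphism with $\varphi_0\circ\sigma$ along $\partial T$.
\end{proof}

\begin{remark}
In \cite{Dar17}, $v\circ\varepsilon$ is assumed continuous on the faces. Our weaker assumption is necessary. Indeed, take every $z_j$ equal to $\prod_{i\in J}x_i$. The left side of (\ref{eq:shape}) then becomes a continuous $\cZ$-valued function of $x\in T$.
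\end{remark}

Let $\cS$ be a stratification of a compact set. To each non-empty chain $c=(S_0<\dots<S_k)$ of strata we attach a simplex $T_c$, by
\[
T_{(S_0)}=C_{\dim S_0}(\emptyset),\qquad T_{(S_0<\dots<S_k)}=C_{\dim S_k}\big(T_{(S_0<\dots<S_{k-1})}\big),
\]
using new coordinates each time. These simplexes form a closed complex. It depends only on $M$, the ordered set $\cS$ and the dimensions of the strata.

\begin{theorem}[Barycentric Triangulation]\label{th:bary}
For every stratification $\cS$ of a compact set $X$ there is a homeomorphism $\varphi:\bigcup_cT_c\to X$ which maps each $T_{(S_0<\dots<S_k)}$ onto a clopen subset of $S_k$.
\end{theorem}

\begin{proof}
Add the strata in order of increasing dimension, starting with the points. When we reach a stratum $S$ of dimension $d\geq1$, its frontier is the image of the closed complex $\cT$ formed by the chains of strata $<S$. The new members of $\cT^d$ correspond to the chains ending with $S$, and each is clopen in their union. Apply Theorem~\ref{th:div}.
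\end{proof}

\begin{remark}\label{re:bary}
Any set, with finitely many given subsets, is triangulated by applying the theorem to the closure of a bounded copy and using Lemma~\ref{le:strat}. Note also that the sets $\varphi(T_c)$ form a stratification whose strata are open in those of $\cS$. So if $\cS$ consists of manifolds and satisfies a local regularity condition, such as those studied in \cite{CCL12}, then so does the image of the triangulation. This answers Problem~3 of \cite{Dar19}. For an unbounded closed set, one first adds strata at infinity.
\end{remark}

\paragraph{Classification.}
Let $A$ be any set, with subsets $A_1,\dots,A_n$. For $B\subseteq A$ write $\cl B=A\cap\ov B$, and let $B^{(k)}$ be the set of points of $B$ at which $B$ has local dimension $k$. Let $\cB$ be the smallest Boolean algebra of subsets of $A$ which contains the $A_i$ and is stable under
\[
B\mapsto\cl B,\qquad B\mapsto B^{(k)},\qquad B\mapsto\nc(\cl B).
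\]
This algebra is finite. Indeed, take a stratification of $\ov A$ in which $A$ and the $A_i$ are unions of strata. The three operations send unions of strata to unions of strata.

The {\df diagram} of $(A;A_1,\dots,A_n)$ is the finite set of atoms of $\cB$, with the two relations $B'\subseteq\cl B$ and $B'\subseteq\nc(\cl B)$. Each atom $B$ is labelled by its dimension, its cardinality if it is finite, the set $\{i:B\subseteq A_i\}$, and whether $\cl B$ is compact.

\begin{theorem}[Classification]\label{th:class}
There is a homeomorphism $A\to A'$ mapping each $A_i$ onto $A_i'$ if and only if the diagrams of $(A;A_1,\dots,A_n)$ and $(A';A'_1,\dots,A'_n)$ are isomorphic.
\end{theorem}

\begin{proof}
Diagrams are clearly invariant under homeomorphisms. Conversely, let $B\mapsto B'$ be an isomorphism of diagrams. Each atom $B$ equals some $B^{(k)}$, so it is pure. The sets $\cl(\cl B\setminus B)$ and $\nc(\cl B)$ belong to $\cB$ and have dimension $<\dim B$, so they miss $B$. Hence $B$ is open in $\cl B$ and locally compact.

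List the atoms by increasing dimension. The union of each initial segment is closed in $A$. We construct along this list a homeomorphism $h$ mapping each $B$ onto $B'$. On the finite atoms, take any bijections. When we reach an infinite atom $B$, the map $h$ already sends $\cl B\setminus B$ onto $\cl B'\setminus B'$, and $\nc(\cl B)$ onto $\nc(\cl B')$. Theorem~\ref{th:ext-nc} extends it to $\cl B$. This extension glues with the map already constructed, since both have closed domains and closed images.
\end{proof}

This solves Problem~2 of \cite{Dar19}. For example, a locally compact set which is pure of dimension $d\geq1$ is homeomorphic to $R^d$ if it is compact, and to $K^d$ otherwise. Also, the diagram of a semi-algebraic set is the same in every $p$-optimal expansion. So semi-algebraic sets which are subanalytically homeomorphic are semi-algebraically homeomorphic.

\begin{corollary}[Hardt Triviality]\label{co:hardt}
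Let $f:X\to T$ be continuous and $X_1,\dots,X_n\subseteq X$. There is a partition of $T$ such that, for each piece $T'$, there are a set $F$ with subsets $F_i$ and a homeomorphism $T'\times F\to f^{-1}(T')$ over $T'$ which maps each $T'\times F_i$ onto $X_i\cap f^{-1}(T')$.
\end{corollary}

\begin{proof}
In any elementary extension, Remark~\ref{re:bary} gives for each fibre a model $(F;F_1,\dots,F_n)$ made of simplexes $T_c$. All such models are defined over $K$. By Lemma~\ref{le:spread} finitely many of them suffice, and we partition $T$ according to the model used. The same lemma gives triviality over almost all of each piece. Conclude by induction on $\dim T$.
\end{proof}

\section{Triangulation of functions}\label{se:fun}

A {\df weight} on a set is any map to some $\Gamma^n$, continuous or not. Homeomorphisms of weighted sets are required to preserve the weights. A weighted set $Z\subseteq I\times R^q$, with $I$ a finite set of integers, is {\df toric} if for some $M$ both $Z$ and its weight are invariant under coordinatewise multiplication by $(1+\pi^MR)^q$. Membership of $(i,z)$ and its weight then depend only on $i$, $v(z)$ and $\ac_M(z)$. So toric weighted sets are semi-algebraic, by (Pres). Finite disjoint unions of toric sets are toric, after enlarging $I$, $q$ and $M$.

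A weighted set $Z\subseteq T\times I\times R^q$ is {\df toric over $T$} if its fibres are toric with a common $M$.

\begin{lemma}\label{le:base}
If $Z$ is toric over $T$, there is a weight $\beta$ on $T$ such that the weighted fibre $Z_t$ depends only on $\beta(t)$. If $(T,\beta)$ is homeomorphic to a toric set, then so is $Z$.
\end{lemma}

\begin{proof}
In every elementary extension, each weighted fibre is described by finitely many Presburger formulas, one for each value of $i$ and $\ac_M(z)$. By model-theoretic compactness, finitely many such systems of formulas suffice. Choose the system and its parameters definably in $t$, and let $\beta(t)$ list the number of the system and the parameters. For the second assertion, pull $Z$ back to the toric model of $(T,\beta)$.
\end{proof}

\begin{proposition}\label{pr:toric}
Every compact weighted set $(X,\gamma)$ is homeomorphic to a toric one.
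\end{proposition}

This is trivial for finite sets. It also holds for $X\subseteq K$, since the stars and compact cells of Remark~\ref{re:stars}(a) become toric after a translation and a scaling. For the general case we fix $d\geq1$ and assume the proposition in dimension $<d$, for all $p$-optimal fields.

\begin{claim}\label{cl:toric-point}
Let $X$ be a compact weighted set of dimension $\leq d$, and $y\in X$. For all small $\rho$, the weighted set $X\cap B(y,\rho)$ is homeomorphic to a toric subset of some $R^q$, with $y$ corresponding to $0$.
\end{claim}

\begin{proof}
Assume $y=0$, and let $\tau$ be as in Claim~\ref{cl:cone}. All but finitely many fibres of $\tau$ have dimension $<d$. Let $V=\{a\in K:0<|a|\leq\rho\}$ with $\rho\leq1$ small. By induction and Lemma~\ref{le:spread}, $\tau^{-1}(V)$ is homeomorphic over $V$ to a set $Z\subseteq V\times I\times R^q$ which is toric over $V$. Take $\beta$ as in Lemma~\ref{le:base}. By Remark~\ref{re:stars}(b), for small $\rho$ the weight $\beta$ is invariant under some $1+\pi^MR$. Then $Z$ is toric.

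Let $(e_i)$ be the standard basis of $K^I$. The map $(a,i,z)\mapsto(ae_i,az)$ is a homeomorphism from $Z$ onto a toric set $Z^*\subseteq R^I\times R^q$, and $\|(ae_i,az)\|=|a|$. So the part of $Z^*$ of norm $\geq\delta$ is compact for each radius $\delta$. Hence $Z^*\cup\{0\}$ is compact, and (C4) applies.
\end{proof}

\begin{claim}\label{cl:toric-collar}
Let $X$ be a compact weighted set of dimension $\leq d$, and $Y\subseteq X$ a compact set of dimension $<d$. Some clopen neighbourhood of $Y$ in $X$ is homeomorphic to a weighted set $Z\subseteq Y\times R^q$ which is toric over $Y$, with each $y\in Y$ corresponding to $(y,0)$.
\end{claim}

\begin{proof}
Use induction on $e=\dim Y$. For finite $Y$, use Claim~\ref{cl:toric-point}. If $e\geq1$, take $r:\Omega\to S$ from Lemma~\ref{le:retract}, and add $w(x-r(x))$ to the weight on $\Omega$. After shrinking $S$, the fibres of $r$ have dimension $\leq d-e<d$. The proposition in smaller dimension and Lemma~\ref{le:spread} give, after shrinking again, a homeomorphism $g:Z_0\to\Omega$ over $S$, where $Z_0\subseteq S\times I\times R^q$ is toric over $S$.

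The point $g^{-1}(s)$ is the only one in its fibre at which the added weight is $+\infty$. It is therefore fixed by the group action, so it has the form $(s,i(s),0)$. The map $i$ is continuous, hence locally constant. Put $Y_1=Y\setminus S$, and let $P$ be the set of $(s,z)$ such that $(s,i(s),z)\in Z_0$ and
\[
\|z\|<\dist(s,Y_1),\qquad\|g(s,i(s),z)-s\|<\dist(s,Y_1).
\]
Thanks to the added weight, $P$ is toric over $S$. It identifies with a clopen subset of $Z_0$. Thus $P$ is a tube over $S\times\{0\}$ in $Y\times\{0\}$, and its image $P'$ under $g$ is a tube over $S$ which is open in $X$. Lemma~\ref{le:tube} gives a homeomorphism $P\cup(Y\times\{0\})\to P'\cup Y$.

Apply the induction hypothesis to $Y_1\subseteq X\setminus P'$. It gives a clopen neighbourhood $O_1$ of $Y_1$ in $X\setminus P'$, with a model $Z_1$ toric over $Y_1$. We may take the same $q$ for $P$ and $Z_1$. Then $P'\cup O_1$ is a clopen neighbourhood of $Y$ in $X$, and $Z=P\cup Z_1$ is toric over $Y$. The two homeomorphisms have compact domains and agree on $Y_1\times\{0\}$, so they glue.
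\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:toric}]
Let $\dim X=d$. Stratify $X$ by t-cells on which $\gamma$ is locally constant, and let $Y$ be the union of the strata of dimension $<d$. By Claim~\ref{cl:toric-collar}, Lemma~\ref{le:base} and induction, a clopen neighbourhood of $Y$ is homeomorphic to a toric set.

Its complement is homeomorphic to a finite disjoint union of compact open sets $C\subseteq K^d$ with locally constant weights. Let $V$ be the first projection of such a set $C$. The weighted fibres $C_a$ have dimension $<d$, and they are locally constant in $a$ by (C3). As in Claim~\ref{cl:open}, we apply Lemma~\ref{le:spread} and use a constant family near the finitely many exceptional points. This shows that $C$ is homeomorphic to a set which is toric over $V$. Since $V$ is a compact subset of $K$, Lemma~\ref{le:base} concludes the proof.
\end{proof}

The following statement is the Triangulation Theorem of \cite{Dar19} when all the data and $\varphi$ are semi-algebraic. We deduce the general case from that one, which solves Problem~1 of \cite{Dar19}.

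\begin{theorem}[Triangulation of Functions]\label{th:fun}
Let $\theta_i:A_i\subseteq K^m\to K$ be finitely many definable functions, and let $n,N\geq1$. For some integers $e,M$ there are a simplicial complex of index $M$, in the sense of \cite{Dar19}, and a definable homeomorphism $\varphi$ from its union onto $\bigcup A_i$, with the following property. Each $A_i$ is a union of images of simplexes, and on each of these simplexes
\[
\theta_i(\varphi(x))=u(x)\,\xi\prod_jx_j^{N\beta_j},
\]
where $\xi\in K$, $\beta_j\in\ZZ$, and $u$ takes values in $\{\zeta\in K:\zeta^e=1\}\cdot(1+\pi^nR)$.
\end{theorem}

\begin{proof}
We may assume that $A=\bigcup A_i$ is bounded. Encode the sets $A_i$, the maps $v\circ\theta_i$ and the finitely valued maps $\ac_n\circ\,\theta_i$ in one weight on $\ov A$. Proposition~\ref{pr:toric} gives a homeomorphism $\varphi_1$ onto $\ov A$ under which these data pull back to semi-algebraic ones. Semi-algebraic Skolem functions \cite{vdD84} give semi-algebraic maps $\theta_i^*$ on $\varphi_1^{-1}(A_i)$ with the same $v$ and $\ac_n$ as $\theta_i\circ\varphi_1$. Thus $\theta_i\circ\varphi_1\in\theta_i^*\cdot(1+\pi^nR)$ pointwise. Apply the semi-algebraic theorem to the $\theta_i^*$ and compose with $\varphi_1$.
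\end{proof}

\section{Necessity of Skolem functions}\label{se:skolem}

In this section $K$ is only assumed to be $P$-minimal. Such fields need not have definable Skolem functions \cite{CN17}, so the next theorem shows that division and triangulation fail in some of them.

\begin{theorem}\label{th:skolem}
For a $P$-minimal field $K$ the following are equivalent.
\begin{enumerate}
\item $K$ has definable Skolem functions.
\item Theorem~\ref{th:div} holds in $K$.
\item For all sets $Y\subseteq X$ there is a homeomorphism $\varphi:X^*\to X$ such that $X^*$ and $\varphi^{-1}(Y)$ are semi-algebraic.
\end{enumerate}
\end{theorem}

\begin{proof}
We have proved that 1 implies 2. The deduction of Theorem~\ref{th:bary} from Theorem~\ref{th:div} uses no Skolem functions, and neither does Lemma~\ref{le:strat}. So 2 implies 3.

Assume 3, and let $A\subseteq K^m\times K$ have projection $T\subseteq K^m$. We construct a section over $T$ by induction on $e=\dim T$. Finite fibres are dealt with by definable finite choice, which holds in all $P$-minimal fields \cite[Section~2]{CDL17}. So assume that all fibres are infinite. By (Cell) we may also assume that $T$ is open in $K^e$, with $e\geq1$. The non-interior points of $A$ form a set of dimension $\leq e$. Hence the projection $T'$ of the interior of $A$ contains almost all points of $T$, and it suffices to find a section over $T'$.

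For $t\in T'$ let $\delta(t)\leq1$ be the largest radius such that $B((t,a),\delta(t))\subseteq A$ for some $a$. The function $\delta$ is constant on each ball $B(t,\delta(t))$. Put $Y=T'\times\{(0,0)\}$, regard $\delta$ as a function on $Y$, and let
\[
U=\{(t,s,sa): t\in T',\ s\neq0,\ B((t,a),\delta(t))\subseteq A\}.
\]
Then $Y\subseteq\ov U$. It is enough to find a map $\sigma:Y\to U$ with $\|\sigma(y)-y\|\leq\delta(y)$. Indeed, if $\sigma(t,0,0)=(t',s,sa)$ then $\delta(t')=\delta(t)$ and $(t,a)\in B((t',a),\delta(t'))\subseteq A$. So the quotient of the last two coordinates of $\sigma$ is a section.

Apply 3 to $X=U\cup Y$, with $X^*$ bounded, and put $Y^*=\varphi^{-1}(Y)$ and $U^*=X^*\setminus Y^*$. For $y\in Y^*$ let $\rho(y)\leq1$ be the largest radius such that
\[
\varphi\big(X^*\cap B(y,\rho(y))\big)\subseteq B\big(\varphi(y),\delta(\varphi(y))\big).
\]
The function $\rho$ is constant on $Y^*\cap B(y,\rho(y))$, hence locally constant. Partition $Y^*$ into locally compact semi-algebraic sets $S$. By (C2), $\rho$ has a minimum $\lambda_S(\eta)$ on each non-empty compact set $\{y\in S:\dist(y,\partial S)\geq\eta\}$. By (Pres), the function $\rho^*(y)=\lambda_S(\dist(y,\partial S))$ is semi-algebraic on $S$, and $0<\rho^*\leq\rho$. Since $Y^*\subseteq\ov{U^*}$, semi-algebraic Skolem functions give a map $\sigma^*:Y^*\to U^*$ with $\|\sigma^*(y)-y\|\leq\rho^*(y)$. Take $\sigma=\varphi\circ\sigma^*\circ\varphi^{-1}$.
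\end{proof}

\end{document}
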